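\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Af{\mathbb A}
\def\Sn{\mathfrak S}
\def\H{\operatorname{H}}
\def\J{\operatorname{J}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Br{\operatorname{Br}}
\def\Sym{\operatorname{Sym}}
\def\Grass{\operatorname{Grass}}
\def\tensor{\otimes}
\def\lra{\longrightarrow}

\begin{document}

\title[universal jacobians of small genus]
{on the rationality of the universal jacobians of genus at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

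\begin{abstract}
We prove that the universal Jacobian of degree $d$ over the moduli space of
curves of genus $g$, $3\le g\le 6$, is stably rational for every $d$, with the
possible exception of $g=5$, $d\equiv 4 \pmod 8$. Of the eighteen varieties in
this range, we show that twelve are rational. We also treat one case in genus
seven. The proofs describe these varieties as quotients, by means of locally
free resolutions, monads and liaison.
\end{abstract}

\maketitle


\section{Introduction}

Let $\J_{d,g}$ denote the moduli space of pairs $(C,L)$, where $C$ is a smooth
complex projective curve of genus $g\ge 3$ and $L$ is a line bundle of degree
$d$ on $C$. This variety, the universal Jacobian, is irreducible of dimension
$4g-3$. The operations $L\mapsto L\tensor\omega_C$ and $L\mapsto L^{-1}$ show
that it depends only on $\pm d$ modulo $2g-2$. Thus in genus $g$ there are $g$
varieties to consider, those with $0\le d\le g-1$.

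Verra \cite{verra} proved that $\J_{d,g}$ is unirational for $g\le 9$. For
$g\ge 10$ its Kodaira dimension is non-negative, by the work of Farkas and Verra
\cite{farkas-verra}, of Bini, Fontanari and Viviani \cite{bfv}, and of
Casalaina-Martin, Kass and Viviani \cite{ckv}. In \cite[remark 7.14]{ckv} the
last three authors state the expectation that, for small $g$, the variety
$\J_{d,g}$ is rational for all $d$.

The difficulty is measured by the integer
\[
e=\gcd(d-g+1,\,2g-2).
\]
According to Mestrano and Ramanan \cite{mestrano-ramanan}, a Poincar\'e bundle
exists over an open subset of $\J_{d,g}$ precisely if $e=1$. In that case
$\J_{d,g}$ is stably birational to a universal symmetric product, which in small
genus is easy to parametrise. If $e>1$, the symmetric products are non-trivial
Severi--Brauer fibrations over $\J_{d,g}$, and their rationality gives only
unirationality. This always happens for $d=0$. Our result is the following.

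\begin{thm}
Let $3\le g\le 6$. The variety $\J_{d,g}$ is stably rational for every $d$,
except possibly when $g=5$ and $d\equiv 4\pmod 8$. It is rational in each of
the following cases:
\begin{enumerate}
\item[$-$] $g=3$ and $d\not\equiv 2 \pmod 4$;
\item[$-$] $g=4$ and $d\not\equiv 3 \pmod 6$;
\item[$-$] $g=5$ and $d$ is odd or divisible by $8$;
\item[$-$] $g=6$ and $d$ is not divisible by $5$.
\end{enumerate}
Moreover, $\J_{d,7}$ is stably rational for $d\equiv\pm2\pmod{12}$.
\end{thm}

This stops short of the full expectation for $g\le 6$: five of the eighteen
varieties are only shown to be stably rational, and $\J_{4,5}$ remains open.
The latter is the only one with $e=8$. As far as we know, stable rationality is
also open for the space of pairs of $8\times 8$ matrices up to conjugation.

The statement about $\J_{2,3}$ is a direct consequence of Formanek's theorem
\cite{formanek}, compare \cite{beauville}. The parametrisations from which we
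start when $d\equiv\pm g$ are standard. We know of no earlier treatment of the
cases with $e>1$ and $g\ge 4$.

The presentation of moduli spaces of one-dimensional sheaves as quotients of
spaces of morphisms is used, on the plane, in
\cite{beauville,drezet-maican,maican}. Monads were applied to moduli of curves
by Chang and Ran \cite{chang-ran}, and liaison by quadrics by Verra
\cite{verra}.

We write $X\sim Y$ for birational and $X\approx Y$ for stably birational
varieties. The quotient $X/G$ is any variety whose function field is the field
of invariants. We denote by $\Sym^nX$ the symmetric product of a variety, by
$S^nV$ the symmetric power of a vector space, by $M_n$ the space of $n\times n$
matrices and by $V_n$ the representation $S^n\C^2$ of $\SL_2$. The two tables
below list the descriptions that we obtain.

\subsection{The varieties $\J_{d,3}$ and $\J_{d,4}$}

Here the general canonical curve lies on $\P^2$ or on $\P^1\times\P^1$. We
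describe either the divisor of $L$ or a resolution of $L$ on this surface.

\begin{table}[ht]{Table 1. Genus three and four.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $e$ & presentation & conclusion & see \\
\hline
$\J_{0,3}$ & $2$ & $2\O(-2)\to 2\O$ & rational & \ref{J03} \\
$\J_{1,3}$ & $1$ & three points & rational & \ref{J13} \\
$\J_{2,3}$ & $4$ & $4\O(-2)\to 4\O(-1)$ & stably rational & \ref{J23} \\
\hline
$\J_{0,4}$ & $3$ & $3\O(-1,-1)\to 3\O$ & rational & \ref{J04} \\
$\J_{1,4}$ & $2$ & $\O(-2,-1)\oplus\O(-1,-2)\to 2\O$ & rational & \ref{J14} \\
$\J_{2,4}$ & $1$ & four points & rational & \ref{J24} \\
$\J_{3,4}$ & $6$ & $6\O(-1,-1)\to 3\O(-1,0)\oplus 3\O(0,-1)$ & stably rational & \ref{J34} \\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{The varieties $\J_{d,5}$, $\J_{d,6}$ and $\J_{2,7}$}

In genus five and seven we use projective models of $C$. In genus six we also
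use the quintic del Pezzo surface $S$.

\begin{table}[ht]{Table 2. Genus five, six and seven.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $e$ & described by means of & conclusion & see \\
\hline
$\J_{0,5}$ & $4$ & ruled quadrics in $\P(V_5)$ & rational & \ref{J05} \\
$\J_{1,5}$ & $1$ & nodal plane septics & rational & \ref{J15} \\
$\J_{2,5}$ & $2$ & elliptic normal sextics & stably rational & \ref{J25} \\
$\J_{3,5}$ & $1$ & five tangent lines in $\P^4$ & rational & \ref{J35} \\
$\J_{4,5}$ & $8$ & & open & \\
\hline
$\J_{0,6}$ & $5$ & pairs of $5\times 5$ matrices & stably rational & \ref{J06} \\
$\J_{1,6}$ & $2$ & $\Grass(4,V_6\oplus V_2)/\PGL_2$ & rational & \ref{J16} \\
$\J_{2,6}$ & $1$ & $\Grass(3,10)/\Sn_5$ & rational & \ref{J26} \\
$\J_{3,6}$ & $2$ & five lines in $\P^3$ & rational & \ref{J36} \\
$\J_{4,6}$ & $1$ & six points on $S$ & rational & \ref{J46} \\
$\J_{5,6}$ & $10$ & $\Sym^5\Grass(4,10)/\PGL_{10}$ & stably rational & \ref{J56} \\
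\hline
$\J_{2,7}$ & $4$ & $4\times4\times4$ tensors & stably rational & \ref{J27} \\
\hline
\end{tabular}
\end{center}
\end{table}


\section{Quotients and resolutions}

\subsection{Twisted forms}

Let $k$ be a field of characteristic zero and let $G$ be a linear algebraic
group acting generically freely on a geometrically irreducible $k$-variety $X$.
Put $K=k(X)^G$. The generic fibre of $X\dashrightarrow X/G$ is a $G$-torsor.
The \emph{twisted form} of an equivariant fibration $Y\to X$ is the generic
fibre of $Y/G\dashrightarrow X/G$. The twisted form of a $G$-variety $X'$ is
that of $X\times X'\to X$. We shall use the following standard facts.

\begin{enumerate}
\item[(a)] The twisted form of an equivariant vector bundle or affine bundle is
an affine space. This is the no-name lemma \cite{bogomolov-katsylo}. In
particular, $V/\Sn_n$ is rational for every representation $V$ containing the
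standard representation.

\item[(b)] Let $W$ be a representation of a central extension of $G$, or an
equivariant vector bundle for it, on which the kernel acts by a character. The
twisted form of $\End(W)$ is a central simple algebra. Its class
$[W]\in\Br(K)$ depends only on the character, is additive for tensor products,
and has index dividing the rank of $W$. The twisted form of $\Grass(r,W)$ has a
$K$-point if and only if the index of $[W]$ divides $r$, and then it is
$K$-rational \cite{blanchet}. An equivariant rational map from $X$ to
$\Grass(r,W)$ provides such a point.

\item[(c)] Symmetric products of a $k$-rational variety are $k$-rational
\cite{mattuck}. By (a), stably birational varieties of positive dimension have
stably birational symmetric products.

\item[(d)] If a split torus $T$ acts on $X$, then $X\sim X/T\times\Af^r$ for
some $r$.

\item[(e)] The complex variety $Z_n=(M_n\times M_n)/\PGL_n$ is stably rational
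if $n$ divides $420$, see
\cite{formanek,bessenrodt-lebruyn,katsylo,schofield}. We need $n=4,5,6,10$.
Belmans \cite{belmans} has recently shown that $Z_5$ is rational.
\end{enumerate}

\begin{prop}
\label{double}
Let $G$ act generically freely on $X$ and on $X'$. If the twisted form of each
variety over the invariant field of the other is rational, then
\[
X/G\times\Af^{\dim X'}\sim X'/G\times\Af^{\dim X}.
\]
If the two twisted forms are stably rational, then $X/G\approx X'/G$.
\end{prop}

\begin{proof}
They are the generic fibres of the two projections of $(X\times X')/G$.
\end{proof}

\noindent
In our presentations of $\J_{d,g}$ as a quotient, the stabiliser of a point
consists of automorphisms of the corresponding curve. The general curve of genus
at least three has no non-trivial automorphisms, so these actions are
generically free.

\subsection{Resolutions on surfaces}

Let $S$ be a del Pezzo surface and let $D$ be a very ample divisor class of
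genus $g$. We denote by $P_d$ the variety of pairs $(C,L)$ with $C\in|D|$
smooth and $\deg L=d$. It is irreducible of dimension $\dim|D|+g=D^2+1$. We
shall take quartics on $\P^2$, curves of type $(3,3)$ on $\P^1\times\P^1$, and
$D=-2K_S$ on the quintic del Pezzo surface. The general canonical curve of genus
$3$, $4$, respectively $6$, lies on exactly one such surface; for genus six see
\cite{shepherd-barron}. Hence
\[
\J_{d,g}\sim P_d/\Aut(S), \qquad \dim P_d=17,\ 19,\ \text{respectively } 21.
\]

\begin{prop}
\label{res}
Let $\A$ and $\B$ be vector bundles on $S$ of the same rank, with
$c_1(\B)-c_1(\A)=D$. Assume that $\A^*\tensor\B$ is globally generated, that
$\Hom(\B,\A)=\Ext^1(\B,\A)=0$, and that
\[
\dim\Hom(\A,\B)-\dim\End(\A)-\dim\End(\B)\ge D^2.
\]
Then equality holds, and taking cokernels gives
\[
\Hom(\A,\B)/(\Aut(\A)\times\Aut(\B))\sim P_d, \qquad d=\chi(\B)-\chi(\A)+g-1.
\]
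\end{prop}

\begin{proof}
By global generation, a general morphism has corank at most one everywhere and
degenerates along a smooth curve. Its cokernel is thus a line bundle on a smooth
member of $|D|$. By the two vanishing conditions, an isomorphism between
cokernels lifts uniquely to an isomorphism of resolutions. Hence the fibres of
the map to $P_d$ are orbits and the stabilisers consist of scalars. The
inequality shows that the map is dominant.
\end{proof}

\subsection{Monads for space curves}

Let $g\in\{5,6,7\}$ and $V=\H^0(\O_{\P^3}(1))$. Fix vector spaces $U_1$ and
$U_2$ of dimensions $g-3$ and $2g-10$. An element $\mu$ of
$V^*\tensor U_1^*\tensor U_2$ is a morphism
$U_1\tensor\Omega^1(1)\to U_2\tensor\O$. After twisting by $\O(1)$ it induces on
global sections a map
\[
\mu_*\colon \Lambda^2V\tensor U_1\lra V\tensor U_2.
\]
Let $R_g$ be the variety of pairs $(\mu,H)$ such that $\mu_*$ is surjective and
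$H$ is a subspace of dimension $g$ of its kernel. The kernel has dimension
$22-2g$, so $R_g$ is a Grassmann bundle over an open subset of a vector space.

\begin{prop}
\label{monad}
We have $\J_{g+3,g}\sim R_g/(\GL(V)\times\GL(U_1)\times\GL(U_2))$.
\end{prop}

\begin{proof}
A general pair $(C,L)$ of degree $g+3$ gives a linearly normal non-special curve
in $\P^3$. Such curves form a family of dimension $4(g+3)$. By
\cite{ballico-ellia} the general one has maximal rank: each restriction map
$S^kV\to\H^0(\O_C(k))$ is injective or surjective. Hence $\H^1(\I_C(4))=0$, and
the only non-zero cohomology groups of $\I_C(k)$, $0\le k\le3$, have dimensions
\[
h^2(\I_C)=g,\qquad h^1(\I_C(2))=g-3,\qquad h^1(\I_C(3))=2g-10.
\]
By Beilinson's theorem \cite{beilinson}, $\I_C(3)$ is the cohomology of a monad
\[
g\O(-1)\lra U_1\tensor\Omega^1(1)\stackrel{\mu}{\lra} U_2\tensor\O,
\]
and isomorphisms of sheaves lift uniquely to isomorphisms of monads. The
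cokernel of $\mu_*$ is $\H^1(\I_C(4))$, so the monad gives a point of $R_g$.

Distinct curves give distinct orbits of $(\GL(U_1)\times\GL(U_2))/\C^*$, and
these orbits are free. For $g=5,6,7$ the dimension of $R_g$ is $35,48,71$ and
that of the group is $3,12,31$. The difference is $4(g+3)$ in each case, so the
union of these orbits is dense.
\end{proof}


\section{Genus three or four}

\subsection{Plane quartics}

\begin{prop}
\label{J03}
The variety $\J_{0,3}$ is rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $2\O(-2)\to2\O$, for which $24-4-4=16$ and
$d=4$. A general morphism embeds $\C^2\tensor\C^2$ as a general web $W$ of
conics. The web is apolar to a pencil with four base points in the dual plane,
so it is spanned by the squares of four linear forms with sum zero. Its
$\PGL_3$-orbit is dense and its stabiliser $\Sn_4$ acts on $W$ by permutations.

An isomorphism $\C^2\tensor\C^2\to W$ modulo $\GL_2\times\GL_2$ is a smooth
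quadric in $\P(W)$ together with a ruling. Thus
\[
\J_{4,3}\sim\{(q,y)\in S^2W^*\times\C \mid y^2=\det q\}/(\Sn_4\times\C^*),
\]
where $\C^*$ has weights $(1,2)$ and $\Sn_4$ acts on $y$ by the sign. Write
$W=\C\oplus W_0$, let $t$ be the invariant coordinate and complete the square:
$q=a(t+v)^2+q'$ with $v\in W_0^*$ and $q'\in S^2W_0^*$. The equation becomes
$y^2=a\det q'$ and determines $a$. We use $\C^*$ to make the invariant component
of $q'$ equal to $1$. What remains is a representation of $\Sn_4$ containing
$W_0^*$, and (a) applies.
\end{proof}

\begin{prop}
\label{J13}
The variety $\J_{1,3}$ is rational.
\end{prop}

\begin{proof}
A general line bundle of degree $3$ has a unique effective divisor, which we
place at the coordinate points. Thus $\J_{3,3}$ is birational to the space of
quartics without the monomials $x^4,y^4,z^4$, modulo monomial transformations.
Rescaling the coordinates and the equation, we make the coefficients of $x^2yz$,
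$xy^2z$, $xyz^2$ equal to $1$. This determines the coordinates up to permutation
and a common factor. The other nine coefficients form a representation of
$\Sn_3$ containing the standard one.
\end{proof}

\begin{prop}
\label{J23}
The variety $\J_{2,3}$ is stably rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $4\O(-2)\to4\O(-1)$. These are triples of
$4\times4$ matrices; making the first one the identity we get $P_2\sim Z_4$.
Over $P_2/\PGL_3$ the class $[\C^3]$ is killed by $3$. It is also killed by $4$,
because $P_2$ maps equivariantly to the projective space of quartics. The
generic $\PGL_3$-torsor is therefore trivial, so
$Z_4\sim\J_{2,3}\times\PGL_3$.
\end{proof}

\subsection{Curves on a quadric}

\begin{prop}
\label{J04}
The variety $\J_{0,4}$ is rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $3\O(-1,-1)\to3\O$, for which $36-9-9=18$ and
$d=6$. Modulo $\Aut(S)$, a general morphism is a subspace $U\subset M_3$ of
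dimension $4$ together with a quadric in $\P(U)$. The group
$G=\PGL_3\times\PGL_3$ acts generically freely on $\Grass(4,M_3)$. Indeed, the
determinant cuts out a general cubic surface in $\P(U)$, this surface has no
automorphisms, and the cokernel of the matrix is a line bundle on it. Let $B$ be
the quotient. The index of $[U]=[M_3]$ divides $4$ and $9$, so this class is
zero and $\J_{6,4}\sim B\times\P^9$.

For the same reason, $B\times\P^4$ is birational to the quotient by $G$ of the
variety of flags $U'\subset U$ with $\dim U'=2$. A general pencil $U'$ is
equivalent to the pencil of traceless diagonal matrices. The stabiliser of this
pencil is the group $N=T\rtimes\Sn_3\subset\PGL_3$ of monomial matrices, acting
by conjugation. Denoting by $W$ the space of matrices with zero diagonal, we get
\[
B\times\P^4\sim\Grass(2,\C\oplus W)/N.
\]
Intersection with $W$ exhibits an open subset of this Grassmannian as a vector
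bundle over $\P(W)$. The torus $T$ acts generically freely on $\P(W)$, and the
quotient map is
\[
(x_{ij})\longmapsto
\big((x_{12}x_{21}:x_{13}x_{31}:x_{23}x_{32}),\
(x_{12}x_{23}x_{31}:x_{21}x_{32}x_{13})\big)\in\P^2\times\P^1.
\]
The group $\Sn_3$ acts linearly on both factors and faithfully on the first.
Hence $N$ acts generically freely on $\P(W)$ with rational quotient, and
$B\times\P^4$ is rational.
\end{proof}

\begin{prop}
\label{J14}
The variety $\J_{1,4}$ is rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $\O(-2,-1)\oplus\O(-1,-2)\to2\O$, for which
$24-2-4=18$ and $d=5$. Such a morphism is a pair
\[
f_1\in S^2U_1\tensor U_0\tensor U_2,\qquad f_2\in S^2U_2\tensor U_0\tensor U_1,
\]
where the $U_i$ have dimension $2$. We must divide by the scalars on each $f_i$,
by the three groups $\PGL(U_i)$ and by the exchange of the indices $1$ and $2$.

A general $f_1$ spans a hyperplane of $U_0\tensor U_2$, which is the kernel of a
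non-degenerate bilinear form. It thus identifies $\P(U_0)$ with $\P(U_2)$.
Likewise $f_2$ identifies $\P(U_0)$ with $\P(U_1)$. We may therefore assume that
all $U_i$ are $\C^2$ and that both forms are the determinant. Then
$f_1,f_2\in V_2\tensor V_2=V_4\oplus V_2\oplus V_0$, and the remaining group is
generated by the diagonal $\PGL_2$ and the exchange. With $W=V_4\oplus V_2$ we
obtain
\[
\J_{5,4}\sim\Sym^2\P(W\oplus\C)/\PGL_2\sim(W\times(W/{\pm1}))/\PGL_2,
\]
the second map being given by sum and difference.

The group $\PGL_2$ acts generically freely on $W$, and the twisted form of
$W/{\pm1}$ is the rational variety $\Af^8/{\pm1}$. Hence
$\J_{5,4}\sim W/\PGL_2\times\Af^8$. The action on $V_2\oplus V_2$ is generically
free with quotient $\Af^3$, so $W/\PGL_2\times\Af^6$ is rational by
\ref{double}.
\end{proof}

\begin{prop}
\label{J24}
The variety $\J_{2,4}$ is rational.
\end{prop}

\begin{proof}
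We place the divisor of a general line bundle of degree $4$ at the coordinate
points of the canonical space $\P^3$. After rescaling the coordinates, the
quadric containing the curve has equation
\[
q=a_1(x_1x_2+x_3x_4)+a_2(x_1x_3+x_2x_4)+a_3(x_1x_4+x_2x_3).
\]
Up to scalars, the monomial transformations preserving this shape are the
permutations with an even number of sign changes. They form the Weyl group $W$
of type $D_4$. Over the general point $a\in\P^2$ consider the space of cubic
forms without the monomials $x_i^3$, modulo the multiples of $q$. These spaces
form a $W$-equivariant bundle $\E$ of rank $12$, and $\J_{4,4}\sim\P(\E)/W$.

The four square-free cubic monomials span a trivial subbundle of $\E$, whose
fibre is the reflection representation. Over an invariant affine open set it has
an equivariant complement. Thus $\P(\E)$ is birationally a vector bundle of rank
$8$ over $\P^2\times\P^3$. The group $W/{\pm1}$ acts faithfully on $\P^3$ and
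linearly on the coordinates $a_i$. We get $\J_{4,4}\sim\P^3/W\times\Af^{10}$.
Since $W$ is a reflection group, $\P^3/W$ is a weighted projective space.
\end{proof}

\noindent
The next proof uses the primary decomposition of central simple algebras in the
manner of \cite{katsylo,schofield}.

\begin{prop}
\label{J34}
The variety $\J_{3,4}$ is stably birational to $Z_6$, hence it is stably
rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $6\O(-1,-1)\to3\O(-1,0)\oplus3\O(0,-1)$, for
which $72-36-18=18$ and $d=3$. A general morphism is a pair of isomorphisms
$\C^6\to\C^2\tensor\C^3$. Dividing by $\Aut(\B)$ and by $\Aut(S)$ we find
\[
\J_{3,4}\sim\Sym^2Y/\PGL_6,\qquad Y=\PGL_6/(\PGL_2\times\PGL_3).
\]
Let $A$ be the twisted form of $M_6$ over $K=\C(Z_6)$. The twisted form $Y_K$
parametrises the decompositions of $A$ as a tensor product of subalgebras of
degrees $2$ and $3$. The primary decomposition $A=A_2\tensor A_3$ is a
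$K$-point. Over any extension of $K$ the factors of such a decomposition are
unique up to isomorphism. By the Skolem--Noether theorem, the orbit map
$\PGL_1(A)\to Y_K$ is surjective on points over every field, so it has a
rational section. Thus
\[
Y_K\times\PGL_1(A_2)\times\PGL_1(A_3)\sim\PGL_1(A).
\]
These three groups are rational, so $Y_K$ is stably rational. By (c), so is
$\Sym^2Y_K$. We conclude by \ref{double} with $X'=M_6\times M_6$.
\end{proof}


\section{Genus five}

\subsection{Odd degree}

\begin{prop}
\label{J15}
The variety $\J_{1,5}$ is rational.
\end{prop}

\begin{proof}
A general line bundle of degree $7$ maps $C$ onto a plane septic with ten nodes.
The irreducible septics with ten nodes form an irreducible variety of dimension
$25$ \cite{harris}, and ten general points are the nodes of such a curve
\cite{arbarello-cornalba}. Hence $\J_{7,5}$ is birationally a twisted
$\P^5$-bundle over $B=\Sym^{10}\P^2/\PGL_3$, whose class is a multiple of
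$[\C^3]$. The twisted plane carries a zero-cycle of degree $10$, so $[\C^3]=0$
and $\J_{7,5}\sim B\times\P^5$.

It also follows that $B\times\P^3$ is birational to the quotient of
$\Sym^{10}\P^2$ by the stabiliser of a flag. Take the line of the flag as the
line at infinity. Modulo translations, the two affine coordinates of the ten
points are vectors in the standard representation $W$ of $\Sn_{10}$. Modulo
triangular matrices they define a flag $W_1\subset W_2\subset W$. The variety of
such flags is the projectivisation of an equivariant bundle on $\P(W)$. Thus
$B\times\P^3\sim\P(W)/\Sn_{10}\times\P^7$, which is rational.
\end{proof}

\begin{prop}
\label{J35}
The variety $\J_{3,5}$ is rational.
\end{prop}

\begin{proof}
Let $X_0=\Sym^5\Grass(2,5)$ be the variety of five unordered lines in $\P^4$,
and let $X_1$ be the variety of five unordered lines with a point marked on
each.

We first check that $\PGL_5$ acts generically freely on $X_0$. Five general
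points of $\Grass(2,5)$ span a linear space which cuts out an elliptic curve,
and they are general points of this curve. Hence an element of the stabiliser
does not permute the lines. On each line it fixes the six intersections with the
hyperplanes spanned by two other lines, so it fixes the lines pointwise. Three
of the lines are linearly dependent, which forces all eigenvalues to coincide.

Put $K_i=\C(X_i)^{\PGL_5}$ and $\alpha=[\C^5]\in\Br(K_0)$. Over the field of
definition of one of the lines, the index of $\alpha$ divides $2$ and $5$. The
generic fibre of $X_1/\PGL_5$ over $X_0/\PGL_5$ is therefore a Weil restriction
of $\P^1$, so $K_1=K_0(t_1,\dots,t_5)$.

A general point of $\J_{5,5}$ is a canonical curve $C$, that is, a net of
quadrics in $\P^4$, together with a divisor $D$ of degree $5$. The tangent lines
at $D$ give a point of $X_1$. As $\O_C(2D)\tensor\omega_C^{-1}$ is a general line
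bundle of degree $2$, we have $\H^1(\omega_C^2(-2D))=0$. Hence exactly five
independent quadrics contain $2D$, and the net is a subspace of their span. The
resulting Grassmann bundle over $X_1$ has dimension $35+6=17+24$. We deduce that
the function field of $\J_{5,5}$ is $K_1(G)$, where $G$ is the twisted form of
$\Grass(3,5)$ of class $-2\alpha$. This variety is defined over $K_0$.

Let $P$ be the twisted form of $\P^4$ over $K_0$. By (b), $\alpha$ is split by
both $K_0(G)$ and $K_0(P)$, so $G\times\P^4\sim P\times\P^6$. Therefore
\[
K_1(G)\simeq K_0(G\times\P^5)\simeq K_0(P\times\P^7)\simeq K_1(P\times\P^2).
\]
Now $K_1(P)$ is the function field of $(X_1\times\P^4)/\PGL_5$. The five marked
points and the additional point form a projective frame, so this quotient is
\[
\Big(\prod_{i=1}^5\P(\C^5/\C e_i)\Big)/\Sn_5.
\]
The affine charts on which the sum of the four coordinates is non-zero identify
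the product, birationally, with the representation induced from the standard
representation of $\Sn_4$. This contains the standard representation of
$\Sn_5$, and (a) applies.
\end{proof}

\subsection{Even degree}

\begin{prop}
\label{J05}
The variety $\J_{0,5}$ is rational.
\end{prop}

\begin{proof}
By \ref{monad}, $\J_{8,5}$ is birational to the quotient of
$\Grass(5,\Lambda^2V\tensor\C^2)$ by $\PGL(V)\times\PGL_2$. A point $H$ is a
pencil of linear maps $H\to\Lambda^2V$. The general pencil of $6\times5$
matrices is isomorphic to the multiplication $V_4\tensor V_1\to V_5$, and its
symmetries modulo scalars form $\PGL_2$. The group $\PGL(V)$ consists of the
automorphisms of the Pl\"ucker quadric that preserve its rulings. Transporting
this quadric to $\P(V_5)$ we get
\[
\J_{8,5}\sim\{(q,y)\in S^2V_5^*\times\C\mid y^2=\det q\}/(\PGL_2\times\C^*),
\]
where $\C^*$ has weights $(1,3)$.

We have $S^2V_5^*=V_{10}\oplus V_6\oplus V_2$. Requiring the last component of
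$q$ to have weight zero defines a slice $\Sigma$ and reduces $\PGL_2$ to the
normaliser $N$ of the diagonal torus. Let $e_{\pm1},e_{\pm3},e_{\pm5}$ be a
weight basis of $V_5$. The slice is given by a linear relation among
\[
q(e_5,e_{-3}),\qquad q(e_3,e_{-1}),\qquad q(e_1,e_1)
\]
and by the relation with opposite weights. All coefficients are non-zero,
because $V_2$ is the principal $\mathfrak{sl}_2$ inside
$S^2V_5\simeq\mathfrak{sp}_6$.

Put $W_i=\langle e_i,e_{-i}\rangle$. Completing squares, we write a general $q$
uniquely as
\[
q(w_5+w_3+w_1)=q_5(w_5+uw_3+u'w_1)+q_3(w_3+u''w_1)+q_1(w_1),
\]
where $q_i$ is a quadratic form on $W_i$ and $u,u',u''$ are linear maps. The two
equations of $\Sigma$ are affine-linear in $u$. Their linear parts are
independent when $u'=0$, hence in general. We use the isomorphisms $u'$ and
$u''$ to transport $q_5$ and $q_3$ to $W_1\simeq V_1$. This exhibits $\Sigma$,
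birationally, as a tower of $N\times\C^*$-equivariant affine bundles of total
rank $10$ over
\[
Y=\{(p_1,p_2,p_3,y)\in V_2^3\times\C\mid y^2=\det p_1\det p_2\det p_3\}.
\]
The group $\PGL_2\times\C^*$ acts generically freely on $Y$, and $\PGL_2/N$ is
open in $\P(V_2)$. Hence
\[
\J_{8,5}\sim Y/(N\times\C^*)\times\Af^{10}
\sim Y/(\PGL_2\times\C^*)\times\Af^{12}.
\]

The torus $(\C^*)^3$ acts on $Y$, multiplying $p_i$ by $t_i$ and $y$ by
$t_1t_2t_3$. By (d) it is enough to show that $Y/(\PGL_2\times(\C^*)^3)$ is
rational. Let $(g_{ij})$ be the Gram matrix of the $p_i$ for the form $\det$.
The invariant field of $\PGL_2=\operatorname{SO}_3$ is generated by $y$, the
$g_{ij}$ and a determinant $z$, with $y^2=g_{11}g_{22}g_{33}$ and
$z^2=\det(g_{ij})$. The torus invariants are generated by
\[
s_k=\frac{g_{ij}^2}{g_{ii}g_{jj}}\quad(\{i,j,k\}=\{1,2,3\}),\qquad
r=\frac{g_{12}g_{13}g_{23}}{g_{11}g_{22}g_{33}},\qquad \zeta=\frac zy.
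\]
They satisfy $r^2=s_1s_2s_3$ and $\zeta^2=1+2r-s_1-s_2-s_3$. Eliminating $r$ we
obtain the irreducible cubic surface
\[
(\zeta^2-1+s_1+s_2+s_3)^2=4s_1s_2s_3
\]
over $\C(\zeta)$. It has a double point at $(1-\zeta^2,0,0)$, and projection from
this point shows that it is rational.
\end{proof}

\begin{prop}
\label{link}
Let $B$ be the moduli space of pairs $(\Gamma,\Lambda)$, where
$\Gamma\subset\P^5$ is an elliptic normal sextic and
$\Lambda\subset\H^0(\I_\Gamma(2))$ has dimension $4$. Then
$B\sim\J_{2,5}\times\P^4$.
\end{prop}

\begin{proof}
The curve $\Gamma$ is arithmetically Cohen--Macaulay and its ideal is generated
by nine quadrics. In particular $\dim B=1+20$. On the blow-up of $\P^5$ along
$\Gamma$ these quadrics have no base points, so a general $\Lambda$ cuts out a
smooth curve. This curve meets each fibre of the exceptional divisor in at most
one reduced point, hence it is embedded in $\P^5$. Its image $C$ is linked to
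$\Gamma$ by $\Lambda$. By \cite{peskine-szpiro}, $C$ is arithmetically
Cohen--Macaulay, so it is connected and projectively normal. The liaison
formulas give
\[
\deg C=16-6=10,\qquad g(C)=1+\tfrac12(8-6)(10-6)=5.
\]
Consequently $h^0(\I_C(2))=21-16=5$.

The triples $(C,\O_C(1),\Lambda)$ lie in a twisted $\P^4$-bundle over an open
subset of $\J_{10,5}$. This bundle is irreducible of dimension $21$. The map
from $B$ to it is generically injective, because $C$ and $\Lambda$ determine
$\Gamma$, so it is birational. The class of the bundle is a multiple of $[\C^6]$
and has index dividing $5$. It is therefore zero.
\end{proof}

\begin{prop}
\label{J25}
The variety $\J_{2,5}$ is stably rational.
\end{prop}

\begin{proof}
Let $E$ be the curve $y^2=x^3+ax+b$ over $k=\C(a,b)$, with origin $o$. We embed
it by $|6o|$ and put $W=\H^0(\I_E(2))$. An isomorphism between two complex
curves embedded in this way is a translation by a $6$-torsion point composed with
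a rescaling of the Weierstrass equation. By (d), the function field of
$B\times\Af^1$ is that of the $k$-variety $\Grass(4,W)/E[6]$. This action is
generically free by \ref{link}.

Let $R$ be the regular representation of $E[2]$. The group
$E[6]=E[2]\times E[3]$ acts factorwise and generically freely on
$X'=R\times|3o|$. Given an $E[6]$-torsor, let $\alpha_n$ be the class of the
representation $\H^0(\O_E(no))$ of the theta group, $n=2,3,6$. Over $E[2]$ and
$E[3]$ the theta group of $\O_E(6o)$ is the third, respectively the second power
of the extension given by $\O_E(2o)$, respectively $\O_E(3o)$, see
\cite{mumford}. These two subgroups commute, since $2$ and $3$ are coprime. Hence
\[
\alpha_6=3\alpha_2+2\alpha_3,\qquad [W]=2\alpha_6=\alpha_3.
\]
Over $\Grass(4,W)/E[6]$ the index of this class divides $4$ and $3$, so it
vanishes. It also vanishes over $X'/E[6]$. By \ref{double},
\[
\Grass(4,W)/E[6]\approx R/E[2]\times|3o|/E[3]\qquad\text{over }k.
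\]

Over $\bar k$ the space $R$ has coordinates $x_0,\dots,x_3$ indexed by the
characters of $E[2]$, with $x_0$ invariant. The invariant field is freely
generated by
\[
x_0,\qquad x_2x_3/x_1,\qquad x_1x_3/x_2,\qquad x_1x_2/x_3.
\]
The Galois group permutes these generators, so $R/E[2]$ is $k$-rational.

It remains to see that the function field of $|3o|/E[3]$ is rational over $\C$.
Modulo the rescaling of $(a,b)$, it is the function field of the moduli space of
curves of genus one with an effective divisor of degree $3$, that is, of plane
cubics with a line. Taking $z=0$ as the line, we write the cubic as
$z^3+zq(x,y)+c(x,y)$. The moduli space is thus
$(S^2\C^2\oplus S^3\C^2)/\GL_2$. The general $c$ has a dense orbit and a finite
stabiliser $\Phi$. We arrive at $\C^3/\Phi\sim\P^2/\Phi\times\Af^1$, which is
rational by Castelnuovo's theorem.
\end{proof}


\section{Genus six or seven}

\subsection{Sheaves on the quintic del Pezzo surface}

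Let $S$ be the del Pezzo surface of degree $5$ and put $H=-K_S$. Its automorphism
group $\Sn_5$ permutes the classes $h_1,\dots,h_5$ of the five conic bundles,
whose sum is $2H$. Put $l_i=H-h_i$. On a curve $C\in|2H|$ the classes $h_i$ and
$l_i$ have degrees $4$ and $6$. According to Karpov and Nogin
\cite{karpov-nogin}, there is a bundle $\F$ of rank $2$, fitting into extensions
\[
0\lra\O(h_i)\lra\F\lra\O(l_i)\lra0,
\]
such that $(\O,\F,\O(l_1),\dots,\O(l_5))$ is a full strong exceptional
collection. The last five bundles are mutually orthogonal and
$\Hom(\F,\O(l_i))=\C$. The extensions show that $\F$ is globally generated, that
$h^0(\F)=5$ and that $\F^*\simeq\F(-H)$.

The bundle $\F$ is invariant under $\Sn_5$, being determined by the rest of the
collection. It admits a linearisation, because $h^0(\F)$ is odd and the Schur
multiplier of $\Sn_5$ has order $2$. This induces a linearisation of
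$\bigoplus\O(h_i)$.

Twisting the collection by $K_S$ and using Serre duality, we see that
$\F^*\oplus\bigoplus\O(-h_i)$ is a tilting object in the category of complexes
with vanishing hypercohomology. This category is therefore equivalent to the
derived category of the quiver with five arrows pointing to a central vertex.
The equivalence is $\Sn_5$-equivariant and sends $\K$ to the diagram
\[
\Phi(\K)=\big(\mathrm{R}\Gamma(\K(h_i))\lra
\mathrm{R}\Gamma(\K\tensor\F)\big)_{1\le i\le5}.
\]

\begin{prop}
\label{model5}
We have $\J_{5,6}\sim\Sym^5\Grass(4,10)/\PGL_{10}$.
\end{prop}

\begin{proof}
A general line bundle $L$ of degree $5$ on $C$ has no cohomology, and $L(h_i)$
and $L(l_i)$ are non-special. Thus $\Phi(L)$ is a configuration of five
subspaces of dimension $4$ in the space $\H^0(L\tensor\F)$ of dimension $10$.
Since $\Phi$ is an equivalence, the configuration determines $L$ as a sheaf on
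$S$ and has only scalar automorphisms. As $5\cdot24-99=21$, the map from $P_5$
to $\Grass(4,10)^5/\PGL_{10}$ is birational. It remains to divide by $\Sn_5$.
\end{proof}

\begin{prop}
\label{model7}
We have $\J_{7,6}\sim\Sym^5\Grass(2,4)/\PGL_4\times\P^{16}$.
\end{prop}

\begin{proof}
A general line bundle $L$ of degree $7$ is a non-special pencil without base
points. The bundle $\K$ defined by
\[
0\lra\K\lra\H^0(L)\tensor\O_S\lra L\lra0
\]
has no cohomology. Let $\E$ be $\O(h_i)$ or $\F$. By the base point free pencil
trick, $\H^0(\K\tensor\E)$ embeds in $\H^0(C,\E\tensor L^{-1})$. Moreover,
$\H^2(\K\tensor\E)=\H^1(C,\E\tensor L)$. Both groups on $C$ vanish for reasons
of degree. Hence $\Phi(\K[1])$ is a representation, of dimension $14-10=4$ at
the centre and $6-4=2$ at the other vertices. The dual sequence
\[
0\lra\H^0(L)^*\tensor\O_S\lra\K^*\lra L^{-1}(2H)\lra0
\]
shows that $h^0(\K^*)=10$ and that $\K^*$ has no higher cohomology.

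Let $X=\Hom(\C^2,\C^4)^5$ be the space of representations and let
$G=(\GL_4\times\GL_2^5)/\C^*$. By semicontinuity, the spaces
$\Hom(\Phi^{-1}(x)[-1],\O)$ form a vector bundle $W$ of rank $10$ over an
invariant open subset of $X$. The scalars act on it with weight $\pm1$. The
sheaf $L$ determines a $G$-orbit in $\Grass(2,W)$, given by the subspace
$\H^0(L)^*$, and it is recovered from this orbit as a cokernel. The orbit is
free because $L$ is simple. As $40+16-35=21$, we get $P_7\sim\Grass(2,W)/G$.

We have $X/G\sim\Grass(2,4)^5/\PGL_4$. We shall see in the proof of \ref{J36}
that $G\rtimes\Sn_5$ acts generically freely on $X$. The index of
$[W]=\pm[\C^4]$ divides $10$ and $4$, so the twisted form of $\Grass(2,W)$ is
rational by (b).
\end{proof}

\subsection{Degree prime to five}

\begin{prop}
\label{J16}
The variety $\J_{1,6}$ is rational.
\end{prop}

\begin{proof}
We use \ref{monad} with $g=6$. The general tensor $\mu$ of format
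$2\times3\times4$ is isomorphic to the multiplication $V_1\tensor V_2\to V_3$,
with stabiliser $\PGL_2$ modulo scalars. Then $\mu_*$ is a surjection
\[
(V_4\oplus V_0)\tensor V_2\lra V_3\tensor V_1,
\]
whose kernel is $V_6\oplus V_2$ by the Clebsch--Gordan formula. Passing from $H$
to its annihilator, we find
\[
\J_{9,6}\sim\Grass(4,V_6\oplus V_2)/\PGL_2.
\]
A general subspace meets $V_6$ in a line $\ell$, and modulo $\ell$ it is the
graph of a map $V_2\to V_6/\ell$. The Grassmannian is thus birationally a vector
bundle of rank $18$ over $\P(V_6)$. The action on $\P(V_6)$ is generically free.
Its quotient is birational to the moduli space of curves of genus two, which is
rational \cite{igusa}.
\end{proof}

\begin{prop}
\label{J26}
The variety $\J_{2,6}$ is rational.
\end{prop}

\begin{proof}
Mutating $\F^*$ through $\O$ we obtain an exceptional bundle $\G$ of rank $3$:
\[
0\lra\F^*\lra\H^0(\F)^*\tensor\O\lra\G\lra0.
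\]
Put $\A=\G(-H)$. This sequence and Serre duality show that $\A$ has no
cohomology. The bundle $\A^*=\Lambda^2\G$ is globally generated and has
determinant $2H$. We have $\H^2(\A^*)=\H^0(\A(-H))^*=0$ and
\[
\chi(\A^*)=5\chi(\O(H))-\chi(\F(H))=30-20=10.
\]
Hence \ref{res} applies to morphisms $\A\to3\O$. It shows that $W=\H^0(\A^*)$
has dimension $10$ and that $\J_{8,6}\sim\Grass(3,W)/\Sn_5$.

The action on the Grassmannian is faithful, so $W$ has an irreducible summand
$W'$ of dimension $4$, $5$ or $6$. Projection onto $W'$ makes $\Grass(3,W)$
birationally a vector bundle of rank at least $12$ over $\Grass(3,W')$, on which
$\Sn_5$ acts faithfully. By \ref{double}, applied with the permutation
representation, $\Grass(3,W')/\Sn_5\times\Af^5$ is rational.
\end{proof}

\begin{prop}
\label{J36}
The variety $\J_{3,6}$ is rational.
\end{prop}

\begin{proof}
Five general lines in $\P^3$ are given by isotropic vectors
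$v_i\in\Lambda^2\C^4$, determined up to scale, which span a non-degenerate
hyperplane. An isometry between two such hyperplanes has a unique extension of
determinant $1$. Hence $\PGL_4$ acts generically freely on $\Grass(2,4)^5$, and
the products $p_{ij}=v_i\wedge v_j$ identify the quotient with the torus
\[
T=(\C^*)^{10}/(\C^*)^5,\qquad t\cdot p_{ij}=t_it_jp_{ij}.
\]
The group $\Sn_5$ acts faithfully on $T$, as we see from the functions
$p_{ij}p_{kl}/p_{ik}p_{jl}$. This is the generic freeness used in \ref{model7}.

Let $(\C^*)^5$ act on an eleventh coordinate by $t_1\cdots t_5$. The action on
$(\C^*)^{11}$ is free, and its quotient is a $\C^*$-torsor over $T$. The twisted
form of $(\C^*)^5$ over $T/\Sn_5$ is a Weil restriction of the multiplicative
group, so it is rational and all its torsors over fields are trivial. Therefore
\[
T/\Sn_5\times\Af^6\sim\C^{11}/\Sn_5.
\]
The representation $\C^{11}$ contains the standard one, so this variety is
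rational. We conclude by \ref{model7}.
\end{proof}

\begin{prop}
\label{J46}
The variety $\J_{4,6}$ is rational.
\end{prop}

\begin{proof}
A general line bundle of degree $6$ has a unique effective divisor, and the
members of $|2H|$ through six general points form a $\P^9$. Since $\O(2H)$ is
linearised, $\J_{6,6}\sim\Sym^6S/\Sn_5\times\P^9$. A quintic del Pezzo surface
is rational over any field of definition, by the theorem of Enriques and
Swinnerton-Dyer \cite{swinnerton-dyer}. By (c), every twisted form of $\Sym^6S$
is rational. Now \ref{double}, applied with the permutation representation,
shows that $\Sym^6S/\Sn_5\times\Af^5$ is rational.
\end{proof}

\subsection{Degree divisible by five}

\begin{prop}
\label{J06}
The variety $\J_{0,6}$ is stably birational to $Z_5$, hence it is stably
rational.
\end{prop}

\begin{proof}
We apply \ref{res} to morphisms $\bigoplus\O(-h_i)\to5\O$, for which
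$50-5-25=20$ and $d=10$. Let $N\subset\PGL_5$ be the group of monomial matrices.
We obtain
\[
\J_{10,6}\sim\Grass(5,W)/N,\qquad W=\bigoplus_{i=1}^5\H^0(\O(h_i)),
\]
where the $i$-th diagonal entry scales the $i$-th summand. For any $N$-torsor we
have $[W]=[\C^5]$, so every twisted form of $\Grass(5,W)$ is rational. Let
$\mathfrak t\subset M_5$ be the space of diagonal matrices. By \ref{double},
$\J_{10,6}\approx(\mathfrak t\times M_5)/N$. Diagonalising the first matrix of a
pair identifies this quotient with $Z_5$.
\end{proof}

\noindent
The argument on symmetric products in the next proof is of the kind developed in
\cite{krashen-saltman,kollar}.

\begin{prop}
\label{J56}
The variety $\J_{5,6}$ is stably birational to $Z_{10}$, hence it is stably
rational.
\end{prop}

\begin{proof}
Let $A=A_2\tensor A_5$ be the twisted form of $M_{10}$ over $K=\C(Z_{10})$, with
its primary decomposition. Let $G$ be the twisted form of $\Grass(4,10)$. By
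\ref{model5} and \ref{double}, it is enough to show that $\Sym^5G$ is stably
rational over $K$.

Let $P$ be the Severi--Brauer variety of $A_5$. Over $K(G)$ the index of $A$
divides $4$, so $A_5$ splits and $P$ becomes rational. Over $K(P)$ the index of
$A$ divides $2$, so $G$ becomes rational. Hence $G\approx P$ and, by (c),
$\Sym^5G\approx\Sym^5P$. Sending a matrix to its five eigenlines makes an open
subset of $M_5$ open in a $\PGL_5$-equivariant vector bundle over an open subset
of $\Sym^5\P^4$. After twisting we get $\Sym^5P\times\Af^5\sim A_5$, which is a
vector space.
\end{proof}

\subsection{Space curves of genus seven}

\begin{prop}
\label{J27}
The variety $\J_{2,7}$ is stably birational to $Z_4$, hence it is stably
rational.
\end{prop}

\begin{proof}
We use \ref{monad} with $g=7$, so $V$, $U_1$ and $U_2$ have dimension $4$. Let
$X$ be the quotient of $R_7$ by the rescaling of $\mu$, and let
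$G=\PGL(V)\times\PGL(U_1)\times\PGL(U_2)$. Then $\J_{10,7}\sim X/G$. The variety
$X$ is a bundle of hyperplanes in the kernel of $\mu_*$, over an open subset of
$\P(V^*\tensor U_1^*\tensor U_2)$. By (b), a twisted form of $X$ is rational if
\[
[U_2]=[U_1]+[V]\qquad\text{and}\qquad[U_1]+2[V]=0,
\]
and these relations hold over $X/G$. Consider
\[
X'=\End(V)^2\times\P(\Lambda^2V\tensor U_1)\times\P(V\tensor U_2),
\]
on which $G$ acts generically freely. A twisted form of $X'$ is rational if
$[U_1]+2[V]=0$ and $[U_2]+[V]=0$, and these relations hold over $X'/G$. The two
pairs of relations are equivalent, so $X/G\approx X'/G$ by \ref{double}.

Dividing first by $\PGL(U_1)\times\PGL(U_2)$, we find
\[
X'/G\sim(\End(V)^2\times\Grass(4,\Lambda^2V))/\PGL(V).
\]
The index of $[\Lambda^2V]=2[V]$ divides that of $[V]$, hence it divides $4$. By
(b), $X'/G\sim Z_4\times\P^8$.
\end{proof}

\noindent
All entries of the two tables have now been verified, and the theorem follows.


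\begin{thebibliography}{99}

\bibitem{arbarello-cornalba}
E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre},
Math. Ann. \textbf{256} (1981).

\bibitem{ballico-ellia}
E. Ballico, Ph. Ellia, \emph{The maximal rank conjecture for nonspecial curves
in $\P^3$}, Invent. Math. \textbf{79} (1985).

\bibitem{beauville}
A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J.
\textbf{48} (2000).

\bibitem{beilinson}
A. Beilinson, \emph{Coherent sheaves on $\P^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{belmans}
P. Belmans, \emph{The generic division algebra of degree 5 has rational center},
arXiv:2612.01836.

\bibitem{bessenrodt-lebruyn}
C. Bessenrodt, L. Le Bruyn, \emph{Stable rationality of certain
$\PGL_n$-quotients}, Invent. Math. \textbf{104} (1991).

\bibitem{bfv}
G. Bini, C. Fontanari, F. Viviani, \emph{On the birational geometry of the
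universal Picard variety}, arXiv:1006.0722.

\bibitem{blanchet}
A. Blanchet, \emph{Function fields of generalized Brauer--Severi varieties},
Comm. Algebra \textbf{19} (1991).

\bibitem{bogomolov-katsylo}
F. Bogomolov, P. Katsylo, \emph{Rationality of some quotient varieties},
Mat. Sb. \textbf{126} (1985).

\bibitem{ckv}
S. Casalaina-Martin, J. L. Kass, F. Viviani, \emph{The singularities and
birational geometry of the universal compactified Jacobian}, arXiv:1408.3494.

\bibitem{chang-ran}
M.-C. Chang, Z. Ran, \emph{Unirationality of the moduli spaces of curves of
genus 11, 13 (and 12)}, Invent. Math. \textbf{76} (1984).

\bibitem{drezet-maican}
J.-M. Dr\'ezet, M. Maican, \emph{On the geometry of the moduli spaces of
semi-stable sheaves supported on plane quartics}, Geom. Dedicata \textbf{152}
(2011).

\bibitem{farkas-verra}
G. Farkas, A. Verra, \emph{The classification of universal Jacobians over the
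moduli space of curves}, arXiv:1005.5354.

\bibitem{formanek}
E. Formanek, \emph{The center of the ring of $4\times4$ generic matrices},
J. Algebra \textbf{62} (1980).

\bibitem{harris}
J. Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986).

\bibitem{igusa}
J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math.
\textbf{72} (1960).

\bibitem{karpov-nogin}
B. Karpov, D. Nogin, \emph{Three-block exceptional collections over del Pezzo
surfaces}, Izv. Math. \textbf{62} (1998).

\bibitem{katsylo}
P. Katsylo, \emph{Stable rationality of fields of invariants of linear
representations of the groups $\operatorname{PSL}_6$ and
$\operatorname{PSL}_{12}$}, Math. Notes \textbf{48} (1990).

\bibitem{kollar}
J. Koll\'ar, \emph{Symmetric powers of Severi--Brauer varieties},
Ann. Fac. Sci. Toulouse Math. \textbf{27} (2018).

\bibitem{krashen-saltman}
D. Krashen, D. Saltman, \emph{Severi--Brauer varieties and symmetric powers},
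in: Algebraic transformation groups and algebraic varieties, Springer, 2004.

\bibitem{maican}
M. Maican, \emph{On the moduli spaces of semi-stable plane sheaves of dimension
one and multiplicity five}, Illinois J. Math. \textbf{55} (2011).

\bibitem{mattuck}
A. Mattuck, \emph{The field of multisymmetric functions},
Proc. Amer. Math. Soc. \textbf{19} (1968).

\bibitem{mestrano-ramanan}
N. Mestrano, S. Ramanan, \emph{Poincar\'e bundles for families of curves},
J. Reine Angew. Math. \textbf{362} (1985).

\bibitem{mumford}
D. Mumford, \emph{On the equations defining abelian varieties I},
Invent. Math. \textbf{1} (1966).

\bibitem{peskine-szpiro}
C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I},
Invent. Math. \textbf{26} (1974).

\bibitem{schofield}
A. Schofield, \emph{Matrix invariants of composite size}, J. Algebra
\textbf{147} (1992).

\bibitem{shepherd-barron}
N. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of
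$M_6$}, Compositio Math. \textbf{70} (1989).

\bibitem{swinnerton-dyer}
H. P. F. Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree
5}, in: Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972.

\bibitem{verra}
A. Verra, \emph{The unirationality of the moduli spaces of curves of genus 14 or
lower}, Compositio Math. \textbf{141} (2005).

\end{thebibliography}

\end{document}
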